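\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bang}{{!}}
\newcommand{\mso}{\textsc{mso}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dec}{\mathrm{dec}}

\title{Folding once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boja\'nczyk described the polyregular functions by a system of combinators in which fold is restricted by a type constructor $\bang$. We show that one fold is enough, and that $\bang$ then measures the growth rate exactly. For $k\ge1$, a string-to-string function is polyregular with output size $O(n^k)$ if and only if it is obtained by a single safe fold whose state type has at most $k$ nested $\bang$. This gives a one-way streaming model for the polyregular functions. We also show that the original fold rule is unsound on the empty list. We repair it, and prove that the repaired system is sound under arbitrary nesting of folds.
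\end{abstract}

\section{Introduction}

The subject of this paper is the cost of computing a string-to-string function in one left-to-right pass. We consider the polyregular functions, such as
\[
\underbrace{abc\mapsto abc\,abc}_{\text{linear growth}}
\qquad\qquad
\underbrace{abc\mapsto abc\,abc\,abc}_{\text{quadratic growth}},
\]
where the second function makes one copy of the input for each input letter. This class is defined by pebble transducers, by for-programs and by a functional language~\cite{poly}, and also by \mso{} interpretations~\cite[Theorem 7]{bkl}.

One would like the degree of growth to be visible in the syntax of a model. For \mso{} interpretations it is: output size $O(n^k)$ corresponds to dimension $k$. For pebble transducers it is not, since no fixed number of pebbles covers the quadratic functions. Both results are from~\cite{growth}. Among one-way machines, copyless streaming string transducers compute exactly the functions of linear growth~\cite{sst}. For layered streaming transducers the number of layers matches the degree~\cite[Section 5]{marble}, but these machines miss some polyregular functions. Indeed, string registers are not enough even when they can be copied freely~\cite[Section 8]{cf}.

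\paragraph{Safe fold.}
In~\cite{fold}, Boja\'nczyk gives a system of prime functions and combinators that includes fold. Data carries a \emph{grade}, written with a type constructor $\bang$. Copies have lower grade than their originals, and the states of a fold must have lower grade than its input. The main theorem of that paper says that a function is polyregular if and only if it can be derived once its input is given a high enough grade. It bounds neither this grade nor the number of folds. The paper closes by asking how the nesting of $\bang$ corresponds to resources such as quantifiers and copying.

We make two contributions.

\paragraph{One fold, with the exact grade.}
The first is Theorem~\ref{thm:main}, which says that for every $k\ge1$,
\[
\text{polyregular with growth } O(n^k)
\quad=\quad
\text{one safe fold with states of grade } k .
\]
The initial, transition and output functions of this fold contain no further folds. It is therefore a one-way machine, whose registers hold nested lists. To our knowledge, no one-way model or combinator system was known to capture each level of the growth hierarchy of the polyregular functions. The main step in the proof is a rule for postponing decisions about a bounded number of input positions, which ensures that a grade is spent only when the degree requires it.

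\paragraph{Soundness.}
The second contribution concerns derivations with many folds. As printed, the system of~\cite{fold} derives a function of exponential growth (Proposition~\ref{prop:bug}). The cause is that folding an empty list produces data from nothing, and this is easy to repair. However, the invariant used in the original soundness proof fails even after the repair. In Theorem~\ref{thm:sound} we prove soundness by a different method.

Together, the two contributions recover the main theorem of~\cite{fold} for all list types, with the input grade bounded by $k+4$ for growth $O(n^k)$ (Theorem~\ref{thm:lists}). For unrestricted derivations, the largest degree obtainable from input grade $K$ is $2^{\Theta(K)}$. Hence the exact correspondence does need a restriction on folds.

\section{Graded types}

We recall the setting of~\cite{fold}. All references to that paper are to its arXiv version.

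\subsection{Types and values}

A \emph{graded list type} is built from the constructors
\[
0\qquad 1\qquad \Sigma\times\Gamma\qquad \Sigma+\Gamma\qquad \Sigma^*\qquad \bang\Sigma .
\]
The types $0$ and $1$ have one value each, and the value of $1$ is written $\bullet$. The next three constructors give pairs, tagged values and lists. The type $\bang\Sigma$ has the same values as $\Sigma$.

The \emph{elements} of a value are the occurrences of $\bullet$ in it, and its \emph{size} is their number. A value of size zero, such as the value of type $0$, is \emph{empty}. The \emph{grade of an element} is the number of constructors $\bang$ above it. The \emph{grade of a type} is the maximal nesting of $\bang$ in it. The entries of a list are called \emph{items}. As in~\cite{fold}, items must be nonempty, and an operation that would put an empty item into a list omits it.

A \emph{list type} is a type that uses neither $0$ nor $\bang$. Finite alphabets are the types $1+\dots+1$. A value of a list type is seen as a relational structure on its elements~\cite[Section 2.2]{fold}. Relations of arity at most one describe tags and coordinates of pairs, and binary relations describe the order of items.

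A function between list types is \emph{polyregular} if it is an \mso{} interpretation. This means that output elements are tuples of input elements, taken from finitely many components, and that \mso{} formulas define the output universe and relations. These functions are closed under composition~\cite{bkl,fold}. A function has \emph{growth} $O(n^k)$ if inputs of size at most $n$ have outputs of size $O(n^k)$.

We use the compositionality of \mso{}: the theory of quantifier rank $q$ of a pair or a concatenation is determined by the rank $q$ theories of its parts. This remains true in the presence of distinguished elements and unary predicates.

\subsection{Fold-free functions}

The prime functions are commutativity and associativity of $\times$ and $+$, distributivity in both directions, projections, co-projections, the co-diagonal $\Sigma+\Sigma\to\Sigma$, and the following:
\[
\begin{array}{ll@{\qquad}ll}
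\Sigma\to\Sigma\times0 & \text{add }0 &
\bang(\Sigma+\Gamma)\leftrightarrow\bang\Sigma+\bang\Gamma & \text{commutation}\\
0\to\Sigma^* & \text{empty list} &
\bang(\Sigma\times\Gamma)\leftrightarrow\bang\Sigma\times\bang\Gamma & \text{commutation}\\
\Sigma^*\times\Sigma\to\Sigma^* & \text{append} &
\bang(\Sigma^*)\leftrightarrow(\bang\Sigma)^* & \text{commutation}\\
\Sigma^*\to\Sigma^* & \text{reverse} &
\bang\Sigma\to\bang\Sigma\times\Sigma & \text{absorption}\\
\Sigma^{**}\to\Sigma^* & \text{concat} &
(\Sigma\times\Gamma)^*\to\Sigma^*\times\Gamma^* & \text{list distribute}
\end{array}
\]
Absorption is the function $x\mapsto(x,x)$. The first two primes on the left compose to the prime $\Sigma\to\Sigma\times\Gamma^*$ of~\cite{fold}, which creates an empty list. (That paper uses $0$ only as an auxiliary type.)

A function is \emph{fold-free} if it is derived from the primes by composition and by functoriality of $\times$, $+$, $*$ and $\bang$. Functoriality of $*$ is called \emph{map}. Fold-free functions can build singleton lists, concatenate two lists, and distinguish cases according to a tag. By absorption, an element of grade $g$ can supply any fixed number of new elements of grades below $g$, without being used up.

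\section{The fold combinator}

The safe fold rule of~\cite[Section 5]{fold} is
\[
\frac{\bang^k1\to\Gamma\qquad\Gamma\times\Sigma\to\Gamma}{\bang^k(\Sigma^*)\to\Gamma}
\qquad\text{if $\Gamma$ has grade $<k$.}
\]
The premises are the initial state and the transition function of an automaton. The conclusion maps a list to the last state of the run on it.

\subsection{On folding the empty list}

The initial function consumes an element of grade $k$. If the list is empty, nothing pays for this element, and map can repeat the gain many times.

\begin{proposition}\label{prop:bug}
With the rule above, one can derive the function of type $\bang(1^*)\to1^*$ that maps a list of length $n$ to a list of length $2^n$.
\end{proposition}
\begin{proof}
Apply the rule with $k=1$ and $\Gamma=\Sigma=1$, using a projection as the transition function. This gives a function $\bang(1^*)\to1$. By first creating an empty list, we obtain
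\[
1\;\to\;1\times(\bang1)^*\;\to\;1\times\bang(1^*)\;\to\;1\times1 .
\]
Map, list distribute and concatenation now give the doubling function
\[
1^*\;\to\;(1\times1)^*\;\to\;1^*\times1^*\;\to\;1^* .
\]
Its type has grade zero. We can therefore fold the automaton that starts in $[\bullet]$ and doubles its state at every letter.
\end{proof}

\subsection{The repaired rule}

From now on, \emph{safe fold} means the rule
\[
\frac{\bang^k1\to\Gamma\qquad\Gamma\times\Sigma\to\Gamma}{\bang^k(\Sigma^*)\to0+\Gamma}
\qquad\text{if $\Gamma$ has grade $<k$.}
\]
The empty list is sent to the summand $0$, and nonempty lists are treated as before. We call $k$ the \emph{exponent} of the fold. If one extra element is supplied, we get the usual fold in type
\[
\bang^k(1\times\Sigma^*)\to\Gamma ,
\]
by applying the initial function to the extra element in the case of the empty list.

\begin{definition}
A function is \emph{strongly derivable} if it is obtained from the primes using safe fold and the combinators of the previous section. A function $f:\Sigma\to\Gamma$ between list types is \emph{$K$-derivable} if $(\bullet,x)\mapsto f(x)$ is strongly derivable in type $\bang^K(1\times\Sigma)\to\Gamma$. It is \emph{weakly derivable} if it is $K$-derivable for some $K$.
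\end{definition}

\begin{lemma}\label{lem:compose}
If $f$ is $K$-derivable with $K\ge1$, and $f'$ is $K'$-derivable, then $f'\circ f$ is $(K+K')$-derivable.
\end{lemma}
\begin{proof}
By absorption, $(\bullet,x)\mapsto(\bullet,f(x))$ is strongly derivable in type $\bang^K(1\times\Sigma)\to1\times\Gamma$. Apply functoriality of $\bang$ to it $K'$ times, and compose with the derivation of $f'$.
\end{proof}

\section{Deriving polyregular functions with one fold}

We start with an example in which map lets one transition extend unboundedly many strings.

\begin{example}[Squaring]\label{ex:square}
We compute $w\mapsto w^{|w|}$ over an alphabet $A$, with states of type
\[
\bang\bang1\;\times\;\bang(A^*)\;\times\;(A^*\times\bang1)^* .
\]
After reading $u$, the second coordinate is $u$, and the third has $|u|$ items, each containing $u$. On a letter $a$, the first coordinate supplies two elements of grade one. One of them is paired with a copy of $u$, taken from the second coordinate, and becomes a new item. The other is appended to the second coordinate as the letter $a$. Then, by map, every item obtains an element of grade zero from its own $\bang1$, and appends it to its string as the letter $a$. At the end, the strings in the items are concatenated.
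\end{example}

\begin{definition}
Let $A$ and $B$ be finite alphabets. A function $f:A^*\to B^*$ is a \emph{single fold of grade $k$} if there are a type $\Gamma$ of grade at most $k$ and fold-free functions
\[
\underbrace{\bang^{k+1}1\to\Gamma}_{\text{initial}}\qquad
\underbrace{\Gamma\times A\to\Gamma}_{\text{transition}}\qquad
\underbrace{\Gamma\to B^*}_{\text{output}}
\]
such that $f(w)$ is the output function applied to the last state of the run on $w$.
\end{definition}

Such a function is $(k+1)$-derivable, with one use of safe fold.

\begin{theorem}\label{thm:main}
Let $k\ge1$. A string-to-string function is polyregular and has growth $O(n^k)$ if and only if it is a single fold of grade $k$.
\end{theorem}

We first construct the single fold, and then prove the converse.

\subsection{Completeness}

Fix a polyregular $f:A^*\to B^*$ of growth $O(n^k)$. We describe $f$ by $m$ nested loops, where $m$ may be much larger than $k$. The automaton will store partial assignments to the loop variables. Assigning a variable means copying, and so a direct simulation would need $m$ grades. Our task is to make all but $k$ of these copies affordable without a change of grade.

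\paragraph{Loops and supports.}
The following lemma is a form of the prenex normal form for for-programs~\cite[Section 3]{poly}. A proof is recalled in the appendix.

\begin{lemma}\label{lem:lex}
There are $m\ge1$, a direction (increasing or decreasing) for each of the variables $x_1,\dots,x_m$, and mutually exclusive \mso{} formulas $\varphi_b(x_1,\dots,x_m)$ for $b\in B$, with the following property. Call a tuple \emph{selected} if it satisfies some $\varphi_b$, and call this $b$ its label. If $|w|\ge2$, then $f(w)$ lists the labels of the selected tuples in lexicographic order, where $x_1$ is most significant and each variable runs in its direction.
\end{lemma}

There are $O(n^k)$ selected tuples. We use the reparameterisation theorem, due to Boja\'nczyk for strings~\cite[Lemma 6.2]{survey}, in the form proved in~\cite[Theorem 1.3]{gln}: \emph{if an \mso{} query has $O(n^k)$ results on inputs of size $n$, then there is an \mso-definable map from its results to $k$-tuples of positions, whose fibres have size bounded by a constant.} Taking the set of coordinates of the image, we assign to each selected tuple a set of at most $k$ positions, called its \emph{support}. The assignment is \mso-definable, and each set is the support of boundedly many tuples.

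Let $h$ be a morphism from $A^*$ to a finite monoid. In a string $uav$, the \emph{signature} of the position of $a$ is $(h(u),a,h(v))$. A position is \emph{unique} in a string if no other position has the same signature.

\begin{lemma}\label{lem:unique}
One can choose $h$ so that the following holds. If a selected tuple has support $Z$, then each of its coordinates either belongs to $Z$, or is unique in the maximal infix that contains it and avoids $Z$.
\end{lemma}
\begin{proof}
Consider the formulas $\theta_{j,r}(z_1,\dots,z_j,x)$ which say that $z_1<\dots<z_j$, and that $x$ is the $r$-th smallest position occurring in a selected tuple with support $\{z_1,\dots,z_j\}$. Finitely many of them cover all coordinates of all selected tuples. Let $h$ map a string to its theory of sufficiently large rank. By compositionality, the truth of these formulas depends only on the order of the arguments, their letters, and the images under $h$ of the gaps around them. Replacing $x$ by a position with the same signature, in the same infix, does not change this information. Since $x$ is determined by $z_1,\dots,z_j$, there is no other such position.
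\end{proof}

\paragraph{The buffer.}
A coordinate might be the last $b$ before a support position, or the last $b$ in the whole input. In either case it cannot be recognised when it is read. We will keep such positions in a bounded buffer, and decide about them later.

Fix an input $w=a_1\cdots a_n$. For $0\le y\le t\le n$, let $w(y,t]$ be the infix $a_{y+1}\cdots a_t$, and let $U(y,t)$ be the set of positions that are unique in it. The \emph{profile} of a string consists of its image under $h$ and the set of signatures of its positions. Let $S$ be the number of signatures and $P$ the number of profiles. Then $|U(y,t)|\le S$.

When $u$ is extended to $uv$, a signature $(\mu,a,\nu)$ in $u$ becomes $(\mu,a,\nu h(v))$. The signatures of the positions in $v$ depend on $u$ only through $h(u)$. Hence, for $s\le t$:
\begin{itemize}
\item[(U1)] If $x\in U(y,t)$ and $x\le s$, then $x\in U(y,s)$.
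\item[(U2)] If $w(y,s]$ and $w(z,s]$ have the same profile, then so do $w(y,t]$ and $w(z,t]$. Moreover, $U(y,t)$ and $U(z,t)$ contain the same positions greater than $s$.
\end{itemize}
Call $y\in\{0,\dots,t\}$ a \emph{leader at time $t$} if there is no $y'<y$ such that $w(y',t]$ has the same profile as $w(y,t]$. There are at most $P$ leaders at any time. By (U2), a leader at time $t$ is also a leader at all times between $y$ and $t$. Preferring the oldest of several equivalent runs is a familiar device from determinisation, as in~\cite{safra}. Define
\[
L_t=\bigcup\,\{\,U(y,t) : y\text{ is a leader at time }t\,\}.
\]
This set is \mso-definable in the prefix $w(0,t]$.

\begin{lemma}\label{lem:buffer}
We have $|L_t|\le PS$ and $L_t\subseteq L_{t-1}\cup\{t\}$. For every $z\in\{0,\dots,n\}$,
\[
\Bigl|\,\bigcup_{z\le t\le n}\bigl(U(z,t)\setminus L_t\bigr)\Bigr|\le PS .
\]
\end{lemma}
\begin{proof}
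The first bound is immediate. If $x\in U(y,t)$ for a leader $y$ at time $t$, and $x<t$, then $y$ is a leader at time $t-1$, and $x\in U(y,t-1)$ by (U1). This gives the inclusion.

Fix $z$. For $t\ge z$, let $\lambda_t$ be the least $y$ such that $w(y,t]$ has the same profile as $w(z,t]$. Then $\lambda_t\le z$ is a leader at time $t$, and hence at time $z$. So $\lambda_t$ takes at most $P$ values.

Let $x\in U(z,t)\setminus L_t$, and let $s\ge z$ be the first time with $\lambda_s=\lambda_t$. If $x>s$, then (U2) gives $x\in U(\lambda_t,t)\subseteq L_t$, a contradiction. Therefore $x\le s$, and $x\in U(z,s)$ by (U1). There are at most $P$ possible times $s$, and each accounts for at most $S$ positions.
\end{proof}

\paragraph{Records.}
We now describe the procedure that the automaton will simulate. It maintains a set of positions, called the \emph{buffer}, and a set of records. A \emph{record} is a pair $(Z,\xi)$, where $Z$ is a set of at most $k$ positions and $\xi$ is a partial assignment of positions to $x_1,\dots,x_m$. Initially the buffer is empty, and the only record is $(\emptyset,\emptyset)$. Records produce other records, and are never removed.

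When $t$ letters have been read, a position $p$ is \emph{relevant} for $(Z,\xi)$ if
\[
p\le z\quad\text{or}\quad p\in U(z,t),\qquad\text{where } z=\max(Z\cup\{0\}).
\]
Round $t$, for $t=1,\dots,n$, is as follows.
\begin{enumerate}
\item \textbf{Read.} The letter $a_t$ is read, and $t$ is added to the buffer.
\item \textbf{Choose.} Each record $(Z,\xi)$ with $|Z|<k$ produces $(Z\cup\{t\},\xi)$.
\item The buffer positions outside $L_t$ are \emph{released}, from left to right. Releasing $p$ consists of the following steps.
\begin{itemize}
\item \textbf{Assign$(p,i)$}, for $i=1,\dots,m$ in turn. Each record in which $x_i$ is unassigned, and for which $p$ is relevant, produces its extension by $x_i=p$.
\item \textbf{Remove$(p)$.} The position $p$ leaves the buffer.
\end{itemize}
\end{enumerate}
After round $n$ there is a \emph{final round}, which releases all remaining buffer positions.

By Lemma~\ref{lem:buffer}, the buffer is $L_t$ after round $t$, and it never has more than $C=PS+1$ positions. Each position is released exactly once. A record determines the steps in which it and its ancestors were produced, so no record is produced twice.

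\begin{lemma}\label{lem:all}
For each selected tuple $\bar x$ with support $Z$, the record $(Z,\bar x)$ is produced.
\end{lemma}
\begin{proof}
We show that after each step there is a record for the parts of $Z$ and $\bar x$ that have been dealt with so far. The only case to check is Assign$(p,i)$ with $p=x_i$. Suppose that $t$ letters have been read, and let $z$ be the largest member of $Z\cup\{0\}$ that is at most $t$. We need $p\le z$ or $p\in U(z,t)$. If $p>z$, then the maximal infix that contains $p$ and avoids $Z$ is $w(z,t']$ for some $t'\ge t$. By Lemma~\ref{lem:unique} we have $p\in U(z,t')$, and so $p\in U(z,t)$ by (U1).
\end{proof}

A \emph{lineage} is a sequence of records, one for each moment, in which every record is equal to or produced by the previous one. The next lemma is the reason why Assign steps will not cost a grade.

\begin{lemma}\label{lem:credit}
Along any lineage, there are at most $R=3Cm(k+1)$ Assign steps in which the current record produces another record.
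\end{lemma}
\begin{proof}
The value $z=\max(Z\cup\{0\})$ takes at most $k+1$ values along a lineage. Fix one of them, and consider the positions $p$ that are released, and relevant, while this value is current. At most $C$ of them satisfy $p\le z$, since these were in the buffer when $z$ was chosen. At most $C$ are released in the final round. Each remaining one is released in some round $t\ge z$, and lies in $U(z,t)\setminus L_t$. By Lemma~\ref{lem:buffer}, there are at most $C$ of these. Each position accounts for at most $m$ steps.
\end{proof}

Give the initial record \emph{credit} $R$. In a Choose step, the new record inherits the credit of its parent. When a record produces another one in an Assign step, both continue with the parent's credit decreased by one. By Lemma~\ref{lem:credit}, credits are never negative.

\paragraph{Representing one record.}
The \emph{tag} of a record, at a given moment, consists of its credit, the size of $Z$, the set of assigned variables, the size of the buffer, and a theory. This is the rank $q$ theory of the prefix read so far, in which the members of $Z$, the values of $\xi$ and the buffer positions are distinguished. The \emph{control state} is defined in the same way, but it mentions only the buffer.

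We take $q\ge2$ large enough to express relevance, membership in $L_t$, the formulas $\varphi_b$, and the support relation. There are finitely many tags and control states. A step may append a letter and distinguish its position, give a distinguished position a second role, or forget a distinguished position. By compositionality, the old tag and the step determine the new tag, whether a record is produced, and the tag of that record. Likewise, the control state and the next letter determine the steps of the next round, with buffer positions referred to by their ranks. The control state also determines the steps of the final round.

A record with credit $c$ and $|Z|=j$ is represented by $2^c$ elements of grade $k-j$. The type of records is thus
\[
\Lambda=\sum_{\text{tags}}\ \underbrace{\bang^{k-j}1\times\dots\times\bang^{k-j}1}_{2^c\text{ times}} .
\]
The effect of any step on one record is fold-free. In a Choose step, absorption applied to each element gives the elements of the new record, one grade lower. In an Assign step, the elements are divided equally between the old and the new record. Tags are changed by case distinction and co-projection, and tags that never arise may be treated arbitrarily. Making copies in advance in this way is in the spirit of the elimination of bounded copying from streaming transducers~\cite{aft,marble}.

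\paragraph{Representing all records.}
The records are kept sorted by the values of $x_1,\dots,x_m$. Define
\[
T_{m+1}=\Lambda^*,\qquad
T_i=\underbrace{T_{i+1}^*\times\dots\times T_{i+1}^*}_{\text{lists numbered }0,\dots,C}\times\;T_{i+1}\quad(i\le m).
\]
A value of $T_{m+1}$ \emph{stores} a set of records if it lists them in any order. For $i\le m$, a value of $T_i$ stores a set of records if the following conditions hold.
\begin{itemize}
\item Its last coordinate stores the records in which $x_i$ is unassigned.
\item For each position $p$ that occurs as a value of $x_i$, one item stores the records with $x_i=p$. This item is in list number $j$, where $j$ is the number of buffer positions strictly smaller than $p$.
\item There are no other items, and each list is sorted by increasing $p$.
\end{itemize}
The state type of the automaton is
\[
\Gamma=(\bang^k1+\dots+\bang^k1)\times T_1 ,
\]
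with one summand for each control state. It has grade $k$. The second coordinate will store the current set of records. The initial state is derived from $\bang^{k+1}1$ by absorption.

We use two constructions, both by descending induction on $i$.
\begin{enumerate}
\item[(a)] A fold-free function $\Lambda\to\Lambda^*$ extends to a fold-free function $T_i\to T_i$, which replaces each record, in its place, by the given records. This uses map and concat for $T_{m+1}$, and functoriality above it.
\item[(b)] A fold-free function $\Lambda\to\Lambda^*\times\Lambda^*$ extends to a fold-free function $T_i\to T_i\times T_i$. Its two results collect the first and the second outputs respectively, each in the place of the record that gave rise to it. This uses list distribute in addition. Items that receive no record are empty, and so they disappear.
\end{enumerate}

Read and Choose are instances of (a). No item has to move in a Read step, because the new buffer position is greater than all assigned positions.

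Consider Assign$(p,i)$, and let $j$ be the number of buffer positions smaller than $p$. By functoriality, we can do the following in every subvalue of type $T_i$. Apply (b) to the last coordinate, so that the first result stores the old records with updated tags, and the second stores the newly produced records. Keep the first result as the last coordinate, and append the second to list $j$. The list stays sorted, because its earlier items belong to positions smaller than $p$. If no record was produced, then the append has no effect.

For Remove$(p)$, with the same $j$, update the tags by (a). Then, in every subvalue of type $T_i$ for every $i\le m$, concatenate lists $j$ and $j+1$, renumber the later lists, and add an empty list at the end.

A round is a bounded sequence of these steps, determined by the control state and the letter. Hence the transition function is fold-free.

\paragraph{The output.}
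The output function first performs the final round. It then applies a function $T_1\to B^*$, which is defined by descending induction.

On $T_{m+1}$, examine the tag of each record. If its assignment is a selected tuple and its set $Z$ is the support of that tuple, lower one of its elements to grade zero and output it as the label of the tuple. Discard all other records. On $T_i$, discard the last coordinate and concatenate the lists. Reverse the result if $x_i$ is decreasing, map the function for $T_{i+1}$ over it, and apply concat.

By Lemma~\ref{lem:all}, every selected tuple contributes its label exactly once, and the order is the one in Lemma~\ref{lem:lex}. So the result is $f(w)$ when $|w|\ge2$. Shorter inputs are identified by the control state. Their outputs are built by absorption from the element in the first coordinate, which is possible because $k\ge1$. Thus $f$ is a single fold of grade $k$.

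\subsection{The converse}

A single fold is weakly derivable, and so it is polyregular by Theorem~\ref{thm:sound} below. It remains to bound its growth. Let $N_g(v)$ be the number of elements of grade $g$ in $v$. For every fold-free function $e$ there is a constant $c$ such that
\[
N_g(e(v))\le N_g(v)+c\sum_{g'>g}N_{g'}(v)\qquad\text{for all $g$ and $v$.}
\]
Indeed, this holds for the primes, and each combinator preserves it. In the case of map, add up the inequalities for the items.

Apply this to the transition function of a single fold of grade $k\ge1$. The letter contributes one element of grade zero. Hence $N_k$ does not increase during the run. By descending induction on $g<k$, each of the first $n$ transitions increases $N_g$ by $O(n^{k-g-1})$, and so $N_g=O(n^{k-g})$. The last state has size $O(n^k)$, and the output function increases size by at most a constant factor. This proves Theorem~\ref{thm:main}.

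\section{Soundness}

We now allow arbitrary derivations.

\begin{theorem}\label{thm:sound}
Every $K$-derivable function between list types is polyregular, and has growth $O(n^{2^K})$.
\end{theorem}

The invariant in~\cite[Section 5.3]{fold} implies that the elements of highest grade are transformed in a quantifier-free way. This fails even for the repaired rule. Given $\bang\bang(A^*)$, one can split off a copy of grade one, fold it to learn the parity of its length, and then reverse the original exactly when the length is even.

Our proof has two steps. We first name the output elements by tuples of input elements. We then show that the relations between named elements are \mso-definable, by evaluating the derivation in a finite model. The second step is related in spirit to the algebraic recognition of regular functions~\cite{alg}.

Fix a derivation of type $\bang^K(1\times\Sigma_{\mathrm{in}})\to\Sigma_{\mathrm{out}}$. The \emph{offset} of a subderivation is the number of uses of functoriality of $\bang$ that enclose it. In this section, the grade of an element means its grade in the type plus the offset. Thus functoriality of $\bang$ and the commutation primes do not change grades. The initial function of a fold has only one possible argument, so we replace it by its value and ignore its derivation.

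\subsection{Names}

The \emph{stamp} of a nonempty value is the leftmost among its elements of maximal grade. During an evaluation, most rules only move or discard elements. We regard new elements as being created in three situations, and each new element has a \emph{source}.
\begin{enumerate}
\item Absorption keeps every element of its argument, and creates a copy that is one grade lower. The source of the copy is the original.
\item A fold with exponent $k$ replaces every element of an item by a copy that is $k$ grades lower, before passing the item to the transition function. Again the source is the original.
\item A fold over a nonempty list creates the elements of the initial state. Their source is the stamp of the first item.
\end{enumerate}
A new element always has lower grade than its source. In the third case this is because, at offset $s$, elements of items have grade at least $s+k$, while elements of states have grade below $s+k$. The third case is also where the repair is needed, since an empty list offers no source. It follows that:
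\begin{itemize}
\item[(G)] If the argument of a subderivation has no element of grade $\ge g$, then no such element occurs in its evaluation.
\end{itemize}
While a transition function is evaluated on an item, we call the stamp of the original item \emph{active}. Every element in the argument of the transition function has lower grade than this stamp. By (G), so does every element that occurs during this evaluation.

An input element is its own \emph{name}. A created element is named by the term
\[
c(x,y_1,\dots,y_r).
\]
Here $x$ is the name of its source, and $y_1,\dots,y_r$ are the names of the active stamps, from outermost to innermost. The symbol $c$ comes from a finite set. It identifies the place in the derivation, the case above, and, in the third case, the element of the initial state.

\begin{lemma}\label{lem:names}
Different elements have different names. Names have bounded size, and contain at most $2^K$ occurrences of input elements.
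\end{lemma}
\begin{proof}
Consider two different elements that are created with the same symbol $c$. If they come from the same execution of the rule, then their sources differ. Otherwise they come from different iterations of one execution of an enclosing fold or map. For a fold, the corresponding active stamps differ. For a map, the sources differ, since different iterations handle disjoint sets of elements. Sources and stamps are older than the elements they create, so the first claim follows by induction on the time of creation.

In a name $c(x,y_1,\dots,y_r)$, grades strictly increase along the sequence consisting of the named element, $x$, $y_r,\dots,y_1$. All input elements have grade $K$. Hence names have bounded depth and arity. If $\ell_j$ is the largest number of leaves in the name of an element of grade $K-j$, then $\ell_0\le1$ and $\ell_j\le\ell_0+\dots+\ell_{j-1}$. So $\ell_j\le2^j$.
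\end{proof}

A name is given by its \emph{shape}, which is the term with its leaves erased, and by the tuple of input elements at its leaves. Leaves that hold the extra element of $1\times\Sigma_{\mathrm{in}}$ are counted as part of the shape. There are finitely many shapes, and they will be the components of the \mso{} interpretation.

Output relations have arity at most two. So, for two fixed shapes, we must define in \mso{} whether two given tuples name output elements, and which relations hold between these elements. We may also fix the equalities among the coordinates of the tuples. Let $D$ be the set of subterms of the two names. If input elements are referred to by their places in the tuples, then $D$ is a fixed finite set.

The \emph{colour} of an element is its name if that name is in $D$, and $\bot$ otherwise. Since $D$ is closed under subterms, the colour of a created element depends only on $c$ and on the colours of its source and of the active stamps. Therefore, once the colours of the active stamps are fixed, every subderivation defines a function on coloured values. This function makes sense for arbitrary colourings.

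\subsection{A finite model}

\begin{lemma}\label{lem:model}
There are equivalence relations $\approx$ of finite index on coloured values, one for each type and offset in the derivation, such that:
\begin{enumerate}
\item the classes for the input type are \mso-definable;
\item every subderivation preserves $\approx$, for any fixed colours of the active stamps;
\item equivalent values of the output type have the same theory of rank two.
\end{enumerate}
\end{lemma}

The lemma implies Theorem~\ref{thm:sound}. By Lemma~\ref{lem:names}, the theory of the coloured output tells us whether the two named elements are present, and which relations they satisfy. This theory is determined by the class of the coloured input, and that class is \mso-definable from the two tuples. We obtain an \mso{} interpretation whose tuples have length at most $2^K$.

\begin{proof}[Proof of Lemma~\ref{lem:model}]
The relations depend on a chain of finite monoids $M_0\subseteq M_1\subseteq\cdots$, which we choose below. They are defined by induction on types. Two values of type $1$ are equivalent if they have the same colour, and the value of type $0$ is equivalent to itself. Pairs are compared coordinatewise. Tagged values are equivalent if they have the same tag and equivalent contents. For $\bang\Sigma$ we use the relation for $\Sigma$ at the next offset.

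For lists, define a \emph{$g$-test} on $\Sigma$ to be a function $\alpha$ from coloured values of $\Sigma$ to $M_g$, which is constant on classes, and which maps every value with no element of grade $\ge g$ to the identity. Two lists of type $\Sigma^*$ are equivalent if, for every $g$ and every $g$-test $\alpha$, they agree on both products
\[
\alpha(v_1)\cdots\alpha(v_n)\qquad\text{and}\qquad\alpha(v_n)\cdots\alpha(v_1),
\]
where $v_1,\dots,v_n$ are the items.

If all elements in a type have grade below $g$, then all $g'$-tests with $g'\ge g$ on its subtypes are trivial. So its relation depends only on $M_0,\dots,M_{g-1}$, and it has finite index. Item 1 follows by induction on types, because \mso{} can evaluate a product in a finite monoid.

\emph{Choosing the monoids.} By taking direct products, we can make a finite monoid contain any finite family of finite monoids. Let $M_0$ contain:
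\begin{itemize}
\item the monoid that consists of an identity and the pairs (grade, colour), with grades bounded by those in the derivation, in which the product of two pairs is the one of larger grade, or the left one in case of a tie;
\item for each subtype $\Sigma^*$ of the output type, the monoid of rank two theories of coloured lists of that type.
\end{itemize}
By induction on types, using $0$-tests into the first monoid, the class of a value determines whether it is empty and, if not, the grade and colour of its stamp. Item 3 follows by a similar induction. For a list we use the $0$-test that maps an item to the theory of the corresponding singleton list.

For $g\ge1$, let $M_g$ contain $M_{g-1}$ and one further monoid for each fold whose offset $s$ and exponent $k$ satisfy $s+k=g$. The states of such a fold have only elements of grade below $g$, so their classes are already defined. Let $X$ be the set of these classes together with a new point $\mathsf{start}$. The further monoid consists of all functions $X\to X$, composed from left to right.

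\emph{Lowering.} Let $\rho$ be an operation that lowers all grades in a value by one and applies a fixed function to the colours. Then $\rho$ preserves $\approx$, by induction on types. For lists, observe that if $\alpha$ is a $g$-test, then $\alpha\circ\rho$ is a $(g+1)$-test, because $M_g\subseteq M_{g+1}$.

\emph{Preservation.} We prove item 2 by induction on the derivation. Tests map empty values to the identity, so omitting empty items does not affect any product.

Absorption preserves $\approx$ by the observation on lowering. For concat, each of the two products associated with a $g$-test on $\Sigma$ is itself a $g$-test on $\Sigma^*$. For the map of a function $e$, if $\alpha$ is a $g$-test, then so is $\alpha\circ e$, by the induction hypothesis and (G). Each coordinate of list distribute is the map of a projection. The remaining primes, and the remaining combinators other than fold, are immediate from the definition.

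Consider a fold, with $g=s+k$ and $X$ as above. For a nonempty item $v$, define $\alpha(v):X\to X$ as follows. The class of a state is mapped to the class of its successor after reading $v$. The point $\mathsf{start}$ is mapped to the class of the state reached on the list $[v]$.

The class of $v$ determines the colour of its stamp. Hence it determines the colours of the active stamps during the transition, and the colouring of the initial state when $v$ comes first. It also determines the class of the lowered copy of $v$. By the induction hypothesis for the transition function, $\alpha(v)$ is therefore well defined, and depends only on the class of $v$.

Let $\alpha$ map empty values to the identity. Every nonempty item has an element of grade at least $g$, so $\alpha$ is a $g$-test. The product $\alpha(v_1)\cdots\alpha(v_n)$ maps $\mathsf{start}$ to itself if $n=0$, and to the class of the last state otherwise. So equivalent lists have equivalent results.
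\end{proof}

The exponential dependence on $K$ in Theorem~\ref{thm:sound} cannot be avoided.

\begin{proposition}\label{prop:gap}
For every $j\ge1$, some $3j$-derivable function has growth $\Theta(n^{2^j})$.
\end{proposition}
\begin{proof}
Squaring is $3$-derivable by Example~\ref{ex:square}. Compose $j$ copies of it, using Lemma~\ref{lem:compose}.
\end{proof}

In particular, it is false that $(k+1)$-derivability is equivalent to being polyregular with growth $O(n^k)$, when the use of folds is unrestricted.

\section{List types}

We finally pass from strings to arbitrary list types. This gives the main theorem of~\cite{fold} for the repaired system, with a bound that does not depend on the types.

\begin{theorem}\label{thm:lists}
A function between list types is polyregular if and only if it is weakly derivable. If it is polyregular and has growth $O(n^k)$, where $k\ge1$, then it is $(k+4)$-derivable.
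\end{theorem}
\begin{proof}
By Theorem~\ref{thm:sound}, only the second statement remains. Encode values as strings over a five-letter alphabet $E=\{\mathtt u,\mathtt l,\mathtt r,\mathtt c,\mathtt e\}$. The value $\bullet$ is encoded as $\mathtt u$. A pair is encoded by concatenation, and a tagged value is preceded by $\mathtt l$ or $\mathtt r$. For lists,
\[
\enc[v_1,\dots,v_n]=\mathtt c\,\enc(v_1)\cdots\mathtt c\,\enc(v_n)\,\mathtt e .
\]
Since items are nonempty, $\enc$ has linear growth.

\emph{Encoding is $2$-derivable.} Write $1^{\times N}$ for the product of $N$ copies of $1$. We show by induction on $\Sigma$ that $\enc$ is strongly derivable in type $1^{\times N}\times\bang\bang\Sigma\to E^*$ for some $N$. The $N$ spare elements are used to write letters, and only the list case needs an argument.

On each item, absorption gives $\bang\bang\Sigma\to\bang\bang\Sigma\times\bang\Sigma$. The function $\Sigma\to1^*$ that lists all elements is fold-free, by induction on $\Sigma$, so the second copy can be turned into a nonempty list of type $\bang(1^*)$. Fold this list with exponent one and a constant state of type $1^{\times(N+1)}$. This provides the spare elements for the letter $\mathtt c$ and for encoding the first copy. (On the summand $0$, which does not arise, return the empty string.) Now apply map and concat, and append $\mathtt e$. At the top level, the spare elements come from the extra $\bang\bang1$.

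\emph{Decoding is $1$-derivable.} Define types of unfinished parses by
\[
P_1=0,\quad
P_{\Sigma\times\Gamma}=P_\Sigma+\Sigma\times P_\Gamma,\quad
P_{\Sigma+\Gamma}=0+P_\Sigma+P_\Gamma,\quad
P_{\Sigma^*}=\Sigma^*+\Sigma^*\times P_\Sigma .
\]
Each has an empty initial state and a fold-free step $P_\Sigma\times E\to P_\Sigma+\Sigma$, which returns the encoded value on reading the last letter of its encoding. For $1$, the step returns the element of the current letter. For a product, the two parsers are run in turn. For a sum, the first letter selects a parser. For a list, a letter $\mathtt e$ between items returns the list built so far, and any other letter starts the parser for the next item, whose result is appended.

Fold with exponent one and states $P_\Sigma+\Sigma$, leaving the states in $\Sigma$ unchanged. If no value has been returned at the end, output a default value built from the extra $\bang1$. This gives a $1$-derivable function $\dec$ of linear growth, such that $\dec\circ\enc$ is the identity.

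Both $\enc$ and $\dec$ are polyregular, by Theorem~\ref{thm:sound}. So if $f$ is polyregular with growth $O(n^k)$, then the same holds for the string-to-string function $f'=\enc\circ f\circ\dec$. By Theorem~\ref{thm:main}, $f'$ is $(k+1)$-derivable. By Lemma~\ref{lem:compose}, $f=\dec\circ f'\circ\enc$ is $(k+4)$-derivable.
\end{proof}

\section{Perspectives}

For a single fold, the least grade $k\ge1$ of a polyregular function is now known exactly. It is computable, because the degree of growth is computable~\cite{growth}. For unrestricted derivations the picture is not complete. A polyregular string-to-string function of degree exactly $k\ge1$ needs input grade at least $\log_2k$, and input grade $k+1$ is enough. Proposition~\ref{prop:gap} shows that the logarithmic bound is attained by some functions, up to a constant factor. We have not proved that, for every $k$, some function needs $k+1$ when folds may be nested and composed.

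The constant in Theorem~\ref{thm:lists} comes from the encodings, and we have not tried to minimise it. It would also be interesting to know whether Theorem~\ref{thm:main} has a version for a single fold over trees. Our buffer depends on the input being read in a linear order.

\appendix
\section{Proof of Lemma~\ref{lem:lex}}

By~\cite[Theorem 7]{bkl}, every polyregular string-to-string function is computed by a for-program. Such a program is built from output instructions and assignments to Boolean variables, using sequencing, conditionals, and loops over all input positions in increasing or decreasing order. Conditionals test Boolean variables, and the order and labels of position variables. We treat the declaration of a local Boolean variable as an assignment.

We prove two statements by induction on subprograms, for each initial valuation of the Boolean variables. First, the final valuation is \mso-definable. Second, on inputs of length at least two, the output has the form described in the lemma, possibly with $m=0$, and with variables and directions that do not depend on the valuation. In both statements, the free position variables of the subprogram are parameters of the formulas.

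A single instruction needs no variables. A loop adds a most significant variable, whose direction is that of the loop. The valuations at the starts of its iterations form the run of a finite automaton, whose transitions are \mso-definable by the induction hypothesis. Hence these valuations are \mso-definable, as is the final one, and we can select the appropriate formulas for the body in each iteration.

For a sequence $Q_1;Q_2$, use a new most significant increasing variable, followed by the variables of $Q_1$ and then those of $Q_2$. The new variable is the first position for the outputs of $Q_1$, and the last position for the outputs of $Q_2$. These positions differ because the input has length at least two. The variables of the other subprogram are fixed to the first position. The valuation from which $Q_2$ starts is \mso-definable by the induction hypothesis. A conditional is treated in the same way, with both branches starting from the initial valuation, and with the test or its negation added to their formulas.

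If the whole program has $m=0$, add one variable that is fixed to the first position. \qed

\end{document}
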